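\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Prym}{\operatorname{Prym}}

\title{Rational Integrals and Algebraic Integrability\\ of the Full Kostant--Toda Lattice\\ for All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
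\maketitle

\begin{abstract}
We extend the algorithm of Damianou and Magri to every simple Lie algebra. One spectral polynomial of the periodic system, degenerated along Kostant's cascade, gives a complete involutive family of rational integrals of the full Kostant--Toda lattice. We prove that the resulting system is algebraically integrable: the components of its generic level sets are birational to semi-abelian varieties on which all the flows are linear. These varieties are algebraic tori exactly in types $A$ and $C$. In the other types their abelian part is isogenous to a product of Prym varieties, whose dimensions we compute.
\end{abstract}

\section{Introduction}

The finite non-periodic Toda lattice describes particles on a line with Hamiltonian
\[
H=\frac12\sum_{i=1}^n p_i^2+\sum_{i=1}^{n-1}e^{q_i-q_{i+1}} .
\]
In Flaschka's variables it becomes an isospectral flow of tridiagonal matrices. Kostant \cite{K} solved its analogue for every simple Lie algebra $\g$.

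Dropping the tridiagonal condition leads to the full Kostant--Toda (FKT) lattice
\begin{equation}\label{fkt}
\dot X=[PX,X],\qquad X\in\epsilon+\bb_- .
\end{equation}
Here $\epsilon$ is the sum of the simple root vectors, $\bb_\pm$ are opposite Borel subalgebras with nilradicals $\n_\pm$, and $P$ is the projection onto $\n_-$ along $\bb_+$. The invariant polynomials of $\g$ are now too few for integrability.

For $gl(n)$ the missing integrals are rational functions obtained by chopping. They were found by Deift, Li, Nanda and Tomei \cite{DLNT}. Ercolani, Flaschka and Singer \cite{EFS} adapted them to \eqref{fkt} and studied their level sets through torus actions on the flag manifold. The flows of the chopping integrals are solved by matrix factorization in \cite{CST}.

For the other simple Lie algebras, Gekhtman and Shapiro \cite{GS} proved Liouville integrability on generic coadjoint orbits. Their construction is recursive: a Lie theoretic chop alternates with a variant of the argument shift method. The orbits attached to the highest root were treated in \cite{ACG}.

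A different route was proposed by Damianou and Magri \cite{DM}. They regard the FKT phase space as a submanifold of the phase space of a periodic system due to Meucci. They recover the rational integrals as quotients of coefficients of its spectral polynomial. They carry this out for $n=3,4$, announce it for all $n$, and note that a Lie algebraic interpretation is lacking. For $gl(n)$, Talalaev \cite{T} later obtained the chopped determinants from a closely related limit of an argument shift family.

In this paper we prove two results, for every simple $\g$.

First, the algorithm of \cite{DM} works once the additional variables are sent to zero along Kostant's cascade. A single determinant then yields a complete family of integrals (Theorems \ref{th1} and \ref{th2}).

Second, and this is the main point, the system so obtained is algebraically integrable (Theorem \ref{th2}). Let $r_i$ and $\nu_i$ be the ranks and dual Coxeter numbers of the simple algebras met in the cascade. The components of the generic level sets are birational to extensions of an abelian variety of dimension $\sum(\nu_i-r_i-1)$ by a torus $(\C^*)^{\sum r_i}$, and all the flows are linear. This holds on the generic orbits, and also on the smaller orbits obtained by stopping the cascade early. Liouville integrability on generic orbits is the theorem of \cite{GS}, which we recover without using it. To our knowledge the algebraic integrability and the description of the level sets are new outside type $A$.

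Our tools come from several sources. The argument shift is due to Mishchenko and Fomenko \cite{MF}, and its limits to Vinberg \cite{V}; for nilpotent directions see \cite{PPY,MY}. Linearization by eigenvector bundles and factorization goes back to \cite{AvM,RS}. We use it with generalized Jacobians, as in \cite{Ga}, and with the cameral curves and Prym varieties of \cite{Do}.

Section 2 reviews the cascade and the normal form of \cite{GS}. Section 3 contains the algorithm. Section 4 linearizes one step of the cascade, and Section 5 assembles the steps.

\section{Chopping and the cascade}

We work over $\C$. Let $G$ be the adjoint group of $\g$, and let $T$, $B$, $N_\pm$ be the subgroups corresponding to the Cartan subalgebra $\ft$, to $\bb_+$ and to $\n_\pm$. The adjoint action is written $g\cdot X$. Gradients are taken with respect to the Killing form.

The Poisson structure comes from the identification $\epsilon+\bb_-\cong\g/\n_+\cong\bb_+^*$. If $H$ is a $B$-invariant rational function on $\g$, then $[\nabla H(X),X]\in\n_+$. Hence, with the sign convention of \eqref{fkt}, the Hamiltonian vector field of its restriction is
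\begin{equation}\label{ham}
\dot X=[P\nabla H(X),X].
\end{equation}
The adjoint action of $N_-$ on $\epsilon+\bb_-$ is free \cite{K}. It follows that $B\cdot(\epsilon+\bb_-)$ is open in $\g$. Indeed, if $X\in\epsilon+\bb_-$ and $\eta$ is orthogonal to $\bb_-+[\bb_+,X]$, then $\eta\in\n_-$ and $[\eta,X]\in\n_+\cap\bb_-=0$, so $\eta=0$.

The cascade is defined as follows. Put $\fl_0=\g$. Choose a simple ideal $\g_i$ of $\fl_{i-1}$, let $\beta_i$ be its highest root, and let $(e_i,h_i,f_i)$ be a corresponding $sl(2)$-triple. Let $\fl_i$ be the centralizer of this triple in $\fl_{i-1}$. It is reductive, with Cartan subalgebra $\ft_i=\bigcap_{j\le i}\ker\beta_j$. We stop after any number $m\ge1$ of steps. The cascade is \emph{full} if $\fl_m$ is abelian.

Let $r_i$ and $\nu_i$ be the rank and the dual Coxeter number of $\g_i$. The eigenvalues of $\operatorname{ad}h_i$ grade $\g_i$ in degrees $-2,\dots,2$. The positive part $\n_i$ is a Heisenberg algebra of dimension $2\nu_i-3$, with centre $\C e_i$. We write $G_i$, $L_i$, $N_i$ for the connected subgroups corresponding to $\g_i$, $\fl_i$, $\n_i$, and $\pr_i$ for the orthogonal projection onto $\fl_i$. The groups $B_i=B\cap TL_i$ satisfy $B_{i-1}=B_iN_i$.

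Let $Z\in\fl_{i-1}$, and suppose that the coefficient $x_i(Z)$ of $f_i$ is not zero. There is a unique $\gamma\in N_i$ with
\[
\gamma\cdot Z\in x_i(Z)f_i+\fl_i+\n_i .
\]
Its part of degree one removes the component $Z_{-1}$ of degree $-1$, and its part of degree two then removes the component along $h_i$. The \emph{chop} of \cite{GS} is $\phi_i(Z)=\pr_i(\gamma\cdot Z)$. It is $N_i$-invariant and $TL_i$-equivariant, and
\begin{equation}\label{chop}
\phi_i(Z)=\pr_iZ+\frac{q_i(Z_{-1})}{x_i(Z)},
\end{equation}
where $q_i$ is a quadratic map with values in $\g_i\cap\fl_i$.

For $X\in\g$ put $X_0=X$, $x_i=x_i(X_{i-1})$ and $X_i=\phi_i(X_{i-1})$. Let $Y_i$ be the component of $X_{i-1}$ in $\g_i$. For an invariant polynomial $p$ of $\g_i$, define functions on $\g_i$ by
\[
p\bigl(Y+s\,e_i/x_i(Y)\bigr)=\sum_{j\ge0}H_{p,j}(Y)\,s^j .
\]
They are invariant under the parabolic subgroup of $G_i$ which normalizes $\C e_i$, because $Y\mapsto e_i/x_i(Y)$ is equivariant. Therefore the functions $X\mapsto H_{p,j}(Y_i)$, $1\le i\le m$, are $B$-invariant. We denote this family by $\cH$.

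Let $c\in\ft_m$ be regular in $\fl_m$. Let $O_c\subset\epsilon+\bb_-$ be the coadjoint orbit of the class of $f_1+\dots+f_m+c$, and put
\[
\Sigma_c=f_1+\dots+f_m+c+\n_1+\dots+\n_m,\qquad \ell=\sum_{i=1}^m(\nu_i-1).
\]
For the full cascade the $O_c$ are the generic orbits \cite[Theorem 3.1]{GS}.

\begin{lemma}\label{nf}
\textup{(a)} Every point of $O_c$ is $B$-conjugate in $\g$ to a point of $\Sigma_c$, and $\dim O_c=2\ell$.

\textup{(b)} If $b\in B$ takes a point of $\Sigma_c$ into $\Sigma_c$, then $b\in T$ and $\beta_i(b)=1$ for all $i$.

\textup{(c)} On $\Sigma_c$ we have $x_i=1$ and $X_i=\pr_iX$. The gradient of $X\mapsto H_{p,j}(Y_i)$ there is $(\nabla H_{p,j})(Y_i)\in\g_i$.
\end{lemma}

\begin{proof}
A point of $O_c$ is $B$-conjugate to a point of $\sum f_i+c+\n_+$. Since $c$ is regular, an element of $N_+\cap L_m$ removes the component in $\n_+\cap\fl_m$. It fixes the $f_i$ and preserves the $\n_i$.

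Suppose $b\in B$ takes a point of $\sum f_i+c+\n_+$ into the same set. The uniqueness of $\gamma$ gives successively $b\in B_1,\dots,b\in B_m$, and $b$ must fix each $f_i$. Conversely, such elements preserve the set. Hence the coadjoint stabilizer has codimension $\sum\dim\n_i+m=2\ell$. In case (b) the element $b\in B_m$ also fixes $c$, so $b\in T$.

Part (c) follows from \eqref{chop}, since $d\phi_i=\pr_i$ wherever $Z_{-1}=0$.
\end{proof}

\section{The algorithm}

The periodic full Kostant--Toda lattice of $\g$ \cite{BA} has the Lax operator
\[
L(w)=wf_1+X+w^{-1}U,\qquad X\in\epsilon+\bb_-,\quad U\in\n_+ .
\]
For $gl(n)$ this is the operator of \cite{DM}, up to signs, after a diagonal conjugation, division by $\mu^{n-1}$ and the substitution $w=\mu^n$. In a representation $V$ of dimension $n$, write
\[
\det\nolimits_V\bigl(\lambda-L(w)\bigr)=\sum_dK_d(\lambda)\,w^{-d}.
\]
For $d>0$ the polynomial $K_d$ vanishes on the FKT phase space $U=0$. Quotients of its coefficients may still have limits, which depend on how $U$ tends to zero.

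\begin{example}[The $sl(n,\C)$ case]\label{exA}
Take $V=\C^n$, so that $e_i=E_{i,n+1-i}$, and put $U=t_1e_1+\dots+t_de_d$. A term of the determinant containing $w^{-d}$ must use all $d$ entries of $U$ and cannot use $wf_1$. Hence
\[
K_d(\lambda)=\pm\,t_1\cdots t_d\,\det(\lambda-X)_{(d)},
\]
where the subscript means that the first $d$ rows and the last $d$ columns are deleted. Also $K_{d'}=0$ for $d'>d$. Division by the leading coefficient gives the chopping integrals. This is the statement announced in \cite{DM}; compare \cite{T}.
\end{example}

In general, let $V_i$ be the common kernel of $h_1,\dots,h_i$ in $V$, with $V_0=V$. It is an $\fl_i$-module. Let $a_i$ be the number of positive eigenvalues of $h_i$ on $V_{i-1}$, counted with multiplicity. Put $d_i=a_1+\dots+a_i$, so that $\dim V_i=n-2d_i$. We call $V$ \emph{admissible} if each $\g_i$ acts nontrivially on $V_{i-1}$. The adjoint representation is always admissible, since then $V_{i-1}\supset\g_i$.

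The algorithm is the following. Put $U=\tau(t_1e_1+\dots+t_me_m)$, let $K_d^0$ be the coefficient of $\lambda^{n-2d}$ in $K_d$, and define
\begin{equation}\label{alg}
Q_d(\lambda)=\lim_{t_m\to\infty}\cdots\lim_{t_1\to\infty}\ \lim_{\tau\to0}\ \frac{K_d(\lambda)}{K_d^0},\qquad 0\le d\le d_m .
\end{equation}
No chopping enters this definition. Note that $Q_0$ is the characteristic polynomial of $X$, so a nonzero multiple of the Toda Hamiltonian is among its coefficients.

\begin{theorem}\label{th1}
Wherever $x_1,\dots,x_m\ne0$, the limit \eqref{alg} exists and is monic of degree $n-2d$. There are nonzero constants $c_{ij}$ such that
\begin{equation}\label{gen}
\sum_{j=0}^{a_i}c_{ij}\,s^j\,Q_{d_{i-1}+j}(\lambda)=\det\nolimits_{V_{i-1}}\bigl(\lambda-X_{i-1}-s\,e_i/x_i\bigr).
\end{equation}
On $O_c$ the coefficients of the $Q_d$ are polynomials in the functions of $\cH$. If $V$ is admissible, the level sets of the two families in $O_c$ have the same irreducible components.
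\end{theorem}

\begin{proof}
We first study one step, and omit the index $i$ from $e,h,f,x$. Let $Z\in\fl_{i-1}$ and $x=x(Z)\ne0$. Then $Z+se/x$ is conjugate to $f+\phi_i(Z)+v+(u+s)e$, where $v$ has degree one and $u\in\C$. Put $s=z^2$ and $z=\rho^{-2}$. Then
\begin{equation}\label{scale}
\rho^{h}\cdot\bigl(f+\phi_i(Z)+v+(u+s)e\bigr)=z(e+f)+\phi_i(Z)+O(\rho).
\end{equation}
The element $e+f$ is conjugate to $h$ by an element which centralizes $\fl_i$. Let $\mu_1,\dots,\mu_{a_i}$ be the positive eigenvalues of $h$ on $V_{i-1}$, and let $R(\lambda,s)=\det_{V_{i-1}}(\lambda-Z-se/x)$. Letting $z\to\infty$, first with $\lambda$ fixed and then with $\lambda/z$ fixed, we find:
\begin{itemize}
\item[(i)] $R$ has degree $a_i$ in $s$, with leading coefficient $\prod_k(-\mu_k^2)\det_{V_i}(\lambda-\phi_i(Z))$;
\item[(ii)] for $j\le a_i$, the coefficient of $s^j$ in $R$ has degree $\dim V_{i-1}-2j$ in $\lambda$. Its leading coefficient is the coefficient $c_{ij}$ of $s^j$ in $\prod_k(1-\mu_k^2s)$, which is not zero.
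\end{itemize}

Now replace $w$ by $\tau w$ in $L(w)$. This shows that $\tau^{-d}K_d$ tends, as $\tau\to0$, to the part of total degree $d$ in $t$ of
\[
\Pi(\lambda,t)=\det\nolimits_V(\lambda-X-t_1e_1-\dots-t_me_m).
\]
By \eqref{chop}, adding an element of $\fl_i$ to $Z$ leaves $x_i(Z)$ unchanged and adds the same element to $\phi_i(Z)$. So we may apply (i) repeatedly. Taking the leading coefficient of $\Pi$ in $t_1$, then in $t_2$, and so on up to $t_{i-1}$, we meet the degrees $a_1,\dots,a_{i-1}$. We obtain a nonzero constant times
\[
x_1^{a_1}\cdots x_{i-1}^{a_{i-1}}\det\nolimits_{V_{i-1}}(\lambda-X_{i-1}-t_ie_i-\dots-t_me_m).
\]
Let $d=d_{i-1}+j$ with $0\le j\le a_i$. By (ii), the lexicographically largest monomial of degree $d$ in $\Pi$ is $t_1^{a_1}\cdots t_{i-1}^{a_{i-1}}t_i^{j}$, and its coefficient has degree exactly $n-2d$ in $\lambda$. The limits in \eqref{alg} select this coefficient and make it monic. This proves \eqref{gen}.

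The right side of \eqref{gen} is an invariant polynomial of $\fl_{i-1}$, evaluated at $X_{i-1}+se_i/x_i$. Each simple ideal of $\fl_{i-1}$ is either some $\g_j$ with $j\ge i$, or an ideal of $\fl_m$. The centre of $\fl_{i-1}$ lies in $\fl_m$. By \eqref{chop}, the component of $X_{i-1}$ in an ideal $\g_j$ is $Y_j$, and its other components are those of $X_m$, which is conjugate to $c$. Hence the coefficients in \eqref{gen} are polynomials in $\cH$ on $O_c$.

Conversely, if $V$ is admissible, every root of $\g_i$ is a difference of two weights of $V_{i-1}$. So for each $s$ the polynomial \eqref{gen} determines the invariants of $Y_i+se_i/x_i$ up to finitely many choices. By interpolation in $s$, each function of $\cH$ takes finitely many values on a level set of the $Q_d$.
\end{proof}

\begin{example}[The $G_2$ case]\label{exG}
The generic orbit has dimension $8$. Take $V=\C^7$, which is admissible, with $a_1=2$ and $a_2=1$. Its nonzero weights are $\pm\omega_1,\pm\omega_2,\pm\omega_3$ with $\omega_1+\omega_2+\omega_3=0$. Therefore
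\[
\det(\lambda-X-se_1/x_1)=\lambda\bigl(\lambda^2(\lambda^2-A-s)^2-R_0-R_1s-R_2s^2\bigr),
\]
where $A$ and $R_0$ are the invariants of degrees $2$ and $6$. The algorithm gives
\[
Q_1=\lambda\bigl(\lambda^4-A\lambda^2+\tfrac12R_1\bigr),\qquad Q_2=\lambda(\lambda^2-R_2),\qquad Q_3=\lambda .
\]
The two rational integrals are $R_1$ and $R_2$.
\end{example}

\section{Linearization of one step}

A \emph{semi-abelian variety} is a commutative algebraic group which is an extension of an abelian variety, its \emph{abelian part}, by a torus $(\C^*)^k$. We call $k$ the toric rank. Closed connected subgroups, quotients and connected finite unramified covers of such a group are again semi-abelian.

\begin{lemma}\label{quot}
Let $\cG$ be semi-abelian and let $\Phi:\cG\dashrightarrow\Lambda$ be a dominant rational map. Suppose that every invariant vector field is $\Phi$-related to a rational vector field on $\Lambda$. Then $\Phi$ induces a birational map $\cG/K\dashrightarrow\Lambda$ for some closed subgroup $K$.
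\end{lemma}

\begin{proof}
Let $K$ be the group of translations which preserve $\Phi$. Restrict $\Phi$ to a dense open set on which it is regular and whose image consists of smooth points where the vector fields are regular. If $\Phi(a)=\Phi(a')$ there, uniqueness for differential equations gives $\Phi(a+y)=\Phi(a'+y)$ for small $y$. Hence $a'-a\in K$. The induced map is generically injective, and so birational.
\end{proof}

In the rest of this section $\g$ stands for one of the $\g_i$, and we drop the index. Thus $G$ is a connected group with Lie algebra $\g$, the subgroups $T$, $B$, $N_\pm$ and the Weyl group $W$ are those of $G$, $\fl$ is the centralizer of $(e,h,f)$ in $\g$, and $\ft'=\ker\beta$. We write $Y(s)=Y+se$.

The \emph{cameral curve} $C$ of $Y$ is the smooth projective model of
\[
\{(s,\xi)\in\C\times\ft:\ p(\xi)=p(Y(s))\ \text{for all invariant polynomials }p\}.
\]
For regular semisimple $Y$ it is a $W$-cover $\pi:C\to\mathbb P^1$, which we allow to be disconnected. Its Prym variety $\Prym(C)$ is the identity component of the $W$-invariant part of $\operatorname{Jac}(C)\otimes X_*(T)$, where $X_*(T)$ is the cocharacter lattice.

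\begin{lemma}\label{infty}
Let $Y\in f+S'+\n$, where $S'\in\ft'$ is regular in $\fl$. There is a unique point $q\in\pi^{-1}(\infty)$ near which $\xi=zh+S'+o(1)$, where $z^2=s$. The local monodromy at $q$ is the reflection in $\beta$. The discriminant of $Y(s)$ has degree $2\nu-3$ in $s$.

Define $F:C\to G/B$ by $F(s,\xi)=gB$, where $g\cdot\xi=Y(s)$ and $\xi$ is regular. Then $F(q)=B$.
\end{lemma}

\begin{proof}
In the subgroup generated by the triple choose $k_0\in\exp(f)B$ with $k_0\cdot h=e+f$. By \eqref{scale},
\[
k_0^{-1}\rho^h\cdot Y(s)=z\bigl(h+\rho^2S'+O(\rho^3)\bigr).
\]
By the implicit function theorem, a holomorphic conjugation $1+O(\rho^3)$ moves the bracket into the centralizer $\C h+\fl$ of $h$. Since $S'$ is regular there, a further conjugation $1+O(\rho)$ moves it into $\ft$. Hence
\[
Y(s)=\rho^{-h}k(\rho)\cdot\xi,\qquad \xi=zh+S'+O(\rho),\qquad k(0)=k_0 .
\]
No root vanishes on both $h$ and $S'$, so this pair has trivial stabilizer in $W$. This gives the uniqueness of $q$. It also shows that the monodromy $z\mapsto-z$ acts as the reflection in $\beta$. Exactly $2(2\nu-3)$ roots do not vanish on $h$, so the discriminant $\prod_\alpha\alpha(\xi)$ grows like $s^{2\nu-3}$.

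Finally, write $k(\rho)B=\gamma(\rho)B$ with $\gamma(\rho)\in N_-$ and $\gamma(0)=\exp f$. Then $F=\rho^{-h}\gamma(\rho)\rho^{h}B$. The components of $\log\gamma(\rho)$ of negative degree are multiplied by positive powers of $\rho$, and the component of degree zero vanishes at $\rho=0$. So $F\to B$.
\end{proof}

On a dense Zariski open subset of $\g$ the following conditions hold:
\begin{itemize}
\item[(G1)] $x(Y)\neq0$, and $Y$ and $\phi(Y)$ are regular semisimple in $\g$ and $\fl$;
\item[(G2)] the discriminant of $Y(s)$ has simple zeros;
\item[(G3)] the monodromy group of $C$ fixes no nonzero vector of $\ft$.
\end{itemize}
The first is clear. The second holds because the discriminant is a squarefree polynomial on $\g$. For the third, $\g\times_{\ft/W}\ft$ is irreducible. It therefore defines a Galois extension of $\C(\g)=\mathbb K(s)$ with group $W$, where $\mathbb K=\C(\g/\C e)$. The monodromy group on a general line parallel to $e$ is the Galois group over $\overline{\mathbb K}(s)$, which is normal in $W$. It contains a reflection by Lemma \ref{infty}. Its fixed space is then proper and $W$-stable, hence zero.

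We call the points of the largest such open set \emph{good}. This set is stable under the normalizer of $\C e$. For good $Y$ the cover $\pi$ has $2\nu-2$ branch points, including $\infty$, and each local monodromy is a reflection.

Fix a good $Y^0\in f+S'+\n$ with $S'\in\ft'$, and fix $S\in\ft$ conjugate to $Y^0$. Let $\Lambda$ be an irreducible component of
\begin{equation}\label{block}
\{k\in G:\ k\cdot S\in f+S'+\n,\ \ H_{p,j}(k\cdot S)=H_{p,j}(Y^0)\ \text{for all }p,j\}.
\end{equation}
All the elements $Y=k\cdot S$, $k\in\Lambda$, have the same curve $C$ and the same point $q$.

\begin{proposition}\label{prop}
The vector fields
\begin{equation}\label{flow}
\dot kk^{-1}=\nabla H_{p,j}(k\cdot S)
\end{equation}
are tangent to $\Lambda$. There is a birational map from $\Lambda$ to a semi-abelian variety of dimension $\nu+r-2$ which takes them to invariant vector fields spanning its Lie algebra. The abelian part is isogenous to $\Prym(C)$ and has dimension $\nu-r-1$.
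\end{proposition}

\begin{proof}
\emph{Step 1: the Lax pair.} The function $H=H_{p,j}$ is invariant under the parabolic subalgebra $\mathfrak p=\C h+\fl+\n$. Hence $\dot Y=[\nabla H,Y]\in\mathfrak p^\perp=\n$, and the first condition in \eqref{block} is preserved.

Split $M(s)=s^{-j}\nabla p(Y(s))$ as $M_++M_-$, where $M_+$ is a polynomial in $s$ and $M_-$ contains the negative powers. Since $x(Y)=1$,
\[
\nabla H(Y)=M_+(0)-\kappa e,\qquad \kappa=jH(Y)/\langle e,f\rangle .
\]
The left side of $[M_+,Y(s)]=-[M_-,Y(s)]$ is a polynomial in $s$, and the right side is bounded at infinity. So both are constant. With $A_\pm=\pm M_\pm-\kappa e$ we get
\[
\dot Y(s)=[A_\pm(s),Y(s)],\qquad A_+-A_-=M,\qquad A_+(0)=\nabla H,\qquad A_-(\infty)=-\kappa e .
\]
Thus the flow preserves all the $H_{p',j'}$, and it preserves $\Lambda$. In particular $\kappa$ is constant.

For small $t$ solve $\dot g_\pm=A_\pm g_\pm$ with $g_\pm=1$ at $t=0$. Then $g_+$ is holomorphic for $s\ne\infty$ and $g_-$ is holomorphic for $s\ne0$. Both conjugate the initial value of $Y(s)$ to its value at time $t$. Differentiation in $t$ shows that
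\begin{equation}\label{fact}
g_-^{-1}g_+=\exp\bigl(tM(s)|_{t=0}\bigr),\qquad g_-(\infty)=\exp(-t\kappa e),\qquad k(t)=g_+(0)\,k(0),
\end{equation}
where the arguments of $g_\pm$ are values of $s$.

\emph{Step 2: the Abel map.} Let $D$ be the reduced divisor $\pi^{-1}(0)+q$. The holomorphic $T$-bundles on $C$ trivialized along $D$ form a group $\mathcal J$. Its identity component is a product of generalized Jacobians with reduced modulus. It is therefore semi-abelian, with Lie algebra $H^1(C,\cO(-D))\otimes\ft$; see \cite{Se}.

For $k\in\Lambda$, pull back the $T$-bundle $G/N_+\to G/B$ by $F$. Trivialize it at $(0,w^{-1}S)$ by $k\dot wN_+$, where $\dot w$ is a fixed representative of $w\in W$. Trivialize it at $q$ by the coset $N_+$, which is possible by Lemma \ref{infty}. This defines a point $\alpha(k)\in\mathcal J$. As a rational map on $C\times\Lambda_{\rm smooth}$, $F$ is regular outside a set of codimension at least two. Hence $\alpha$ is a morphism on a dense open subset of $\Lambda$.

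Along the flow, $g_+$ and $g_-$ identify the bundle at time $0$ with the bundle at time $t$, over $s\ne\infty$ and $s\neq0$ respectively. By \eqref{fact} they respect the trivializations, because $g_-(\infty)\in N_+$. On the overlap they differ by $\exp(tM)$, which acts on the fibre over $(s,\xi)$ as the element $\exp(ts^{-j}\nabla p(\xi))$ of $T$. Therefore $\alpha$ takes \eqref{flow} to an invariant vector field. Up to a common sign it is the \v Cech class
\begin{equation}\label{vel}
[\,s^{-j}\nabla p(\xi)\,]\in H^1(C,\cO(-D))\otimes\ft .
\end{equation}

\emph{Step 3: the span $\fa$ of the classes \eqref{vel}.} Let $D'$ be the reduced divisor $\pi^{-1}\{0,\infty\}$. Consider the vector bundles of rank $r$ on $\mathbb P^1$
\[
\cE=(\pi_*\cO_C\otimes\ft)^W,\qquad \cE'=(\pi_*\cO_C(-D')\otimes\ft)^W .
\]
Near a branch point, $\cE$ has a basis consisting of $r-1$ constant vectors fixed by the reflection, and of the coroot multiplied by the square root of a local coordinate. So $(\det\cE)^{2}$ is the ideal sheaf of the $2\nu-2$ branch points, and $\deg\cE=1-\nu$. The quotient $\cE/\cE'$ has length $r$ at $0$ and length $r-1$ at $\infty$. By (G3), $H^0(\cE)=0$. The Riemann--Roch theorem gives
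\[
\dim H^1(\cE)=\nu-r-1,\qquad \dim H^1(\cE')=\nu+r-2 .
\]

Since $S$ is regular, the gradients of the basic invariants form a local basis of $\cE$ at $s=0$. So the sections $s^{-j}\nabla p(\xi)$, $j\ge0$, span all principal parts of $\cE'$ at $0$. As $\mathbb P^1\setminus\{0\}$ is affine, their classes span $H^1(\cE')$.

The map $H^1(\cE')\to H^1(C,\cO(-D))\otimes\ft$ is injective. Indeed, $\cO(-\pi^{-1}(0))$ has no nonzero global sections. So the functions on $\pi^{-1}(\infty)$ embed equivariantly in $H^1(\cO(-D'))$. The kernel of the map to $H^1(\cO(-D))$ consists of those which vanish at $q$. An equivariant $\ft$-valued function on the orbit $\pi^{-1}(\infty)$ which vanishes at $q$ is zero.

Hence $\dim\fa=\nu+r-2$. Moreover $\fa$ projects onto $H^1(\cE)$, which is the Lie algebra of $\Prym(C)$.

\emph{Step 4: the dimension of $\Lambda$.} By Step 3, at a general point of $\Lambda$ the gradients $\nabla H_{p,j}(Y)$ span a space of dimension at least $\nu+r-2$. The affine space $f+\ft'+\n$ has dimension $2\nu+r-4$. Since $S'$ is regular in $\fl$, we have $\g=\ft'+\n+[\mathfrak p,Y]$. By $\mathfrak p$-invariance, the $H_{p,j}$ keep their rank when restricted to this affine space. Their level set in it has therefore dimension at most $\nu-2$ near $Y$. The fibres of $k\mapsto k\cdot S$ have dimension $r$, so $\dim\Lambda\le\nu+r-2$.

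It follows that at a general point $d\alpha$ maps the tangent space of $\Lambda$ isomorphically onto $\fa$. In particular the fields \eqref{flow} commute, and their linear span is identified with $\fa$. The closure of $\alpha(\Lambda)$ is stable under $\exp\fa$ and has dimension $\dim\fa$. So it is a coset of a closed connected subgroup $\cA\subset\mathcal J$ with Lie algebra $\fa$. By Step 3, the abelian part of $\cA$ is isogenous to $\Prym(C)$.

\emph{Step 5: birationality.} Fix a general $k^0\in\Lambda$, and translate $\alpha$ so that $\alpha(k^0)=0$. Choose a basis of $\fa$ among the fields \eqref{flow}. For small $t\in\fa$, let $\Phi(t)$ be the image of $k^0$ under the time one flow of $t$. Then $\alpha\circ\Phi=\exp$.

The map $\Phi$ extends meromorphically to $\fa$. To see this, apply \eqref{fact} to a linear combination of the basic fields, in a faithful matrix representation. It reads $g_-^{-1}g_+=\exp M_t$, where $M_t$ is a Laurent polynomial in $s$, and $M_t$ and the constant $\kappa_t$ are linear in $t$. Hence $g_+^{-1}$ solves
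\[
\bigl(\exp(M_t)\,g_+^{-1}\bigr)_{\ge0}=\exp(\kappa_te),
\]
where the subscript denotes the projection onto the Hardy space of the unit circle. The Toeplitz operator on the left is Fredholm, is entire in $t$, and is the identity at $t=0$. By the analytic Fredholm theorem its inverse is meromorphic in $t$. The same then holds for $\Phi(t)=g_+(0)k^0$.

Let $y$ generate the finite extension $\C(\Lambda)$ of $\C(\cA)$, and let $\Gamma$ be the kernel of $\exp:\fa\to\cA$. The meromorphic function $y\circ\Phi$ is a root of a polynomial with $\Gamma$-periodic coefficients. So it is invariant under a subgroup $\Gamma'$ of finite index. It descends to a meromorphic function on the semi-abelian variety $\cA'=\fa/\Gamma'$. This function is algebraic over $\C(\cA')$, hence rational. Thus $\Phi$ defines a dominant rational map $\cA'\dashrightarrow\Lambda$. By Lemma \ref{quot}, $\Lambda$ is birational to a quotient of $\cA'$ by a subgroup, which is finite for dimension reasons.
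\end{proof}

\section{Algebraic integrability of the FKT lattice}

We return to the notation of Section 2. Let $O$ be the union of the orbits $O_c$. It is irreducible.

\begin{theorem}\label{th2}
Let $\g$ be any simple Lie algebra, let $m$ be any number of steps of the cascade, and let $V$ be admissible. For a generic point $X^0$ of $O$, lying in $O_c$, the following hold.

\textup{(a)} The coefficients of the polynomials \eqref{alg} are in involution on $O_c$, and $\ell=\frac12\dim O_c$ of them are independent.

\textup{(b)} The irreducible component through $X^0$ of their level set is birational to a semi-abelian variety, on which all their Hamiltonian vector fields are invariant.

\textup{(c)} This variety has toric rank $\sum r_i$. Its abelian part has dimension $\sum(\nu_i-r_i-1)$ and is isogenous to $\prod\Prym(C_i)$, where $C_i$ is the cameral curve of $Y_i+se_i/x_i$.
\end{theorem}

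\begin{proof}
By Theorem \ref{th1} it is enough to prove these statements for the family $\cH$.

\emph{Step 1: all the $Y_i$ are good.} Let $\Sigma$ be the union of the $\Sigma_c$. The $L_m$-conjugates of $\pr_m\Sigma$ are dense in $\fl_m$. Also $\pr_{i-1}\Sigma=f_i+\pr_i\Sigma+\n_i$. By descending induction, the conjugates of $\pr_{i-1}\Sigma$ under $\exp(\C h_i)L_iN_i$ are dense in $\fl_{i-1}$. So all the $Y_i$ are good on a dense open subset of $\Sigma$. This subset meets $B\cdot(\epsilon+\bb_-)$, which is open and meets $\Sigma$ by Lemma \ref{nf}. Hence the $Y_i$ are all good at some point of $O$, and so at a generic point.

\emph{Step 2: a product decomposition.} Choose $b_0\in B$ with $X=b_0\cdot X^0\in\Sigma_c$. We construct $S_i\in\ft_i$, regular in $\fl_i$, and $k_i\in G_i$ such that
\begin{equation}\label{dec}
\pr_iX=k^{(i)}\cdot S_i,\qquad k^{(i)}=k_m\cdots k_{i+1}\in L_i .
\end{equation}
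Start with $S_m=c$ and $k^{(m)}=1$. Given \eqref{dec}, the element $(k^{(i)})^{-1}\cdot\pr_{i-1}X$ lies in $f_i+S_i+\n_i$, and its component in $\g_i$ is good. It can therefore be written as $k_i\cdot S_{i-1}$, which continues the induction.

Let $\Lambda_i\subset G_i$ be a component through $k_i$ of the variety \eqref{block}, with $S$, $S'$ and $Y^0$ the $\g_i$-components of $S_{i-1}$, $S_i$ and $k_i\cdot S_{i-1}$. By Proposition \ref{prop} it is birational to a semi-abelian variety $\cG_i$. Put $g_0=b_0^{-1}k_m\cdots k_1$, so that $X^0=g_0\cdot S_0$.

Now keep $g_0$ and the $S_i$ fixed. Let $(k_1,\dots,k_m)$ vary in $\prod\Lambda_i$, and put $k=k_m\cdots k_1$. The group $L_i$ fixes $e_i$ and $f_i$ and preserves $\n_i$. Hence $X=k\cdot S_0$ stays in $\Sigma_c$, relation \eqref{dec} continues to hold, and the functions of $\cH$ keep their values.

On an open set containing the initial point we can write $kg_0^{-1}=b\gamma$ with $b\in B$ and $\gamma\in N_-$. Define
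\[
\Psi(k_1,\dots,k_m)=\gamma\cdot X^0=b^{-1}\cdot X .
\]
This point lies in $\epsilon+\bb_-$ and is $B$-conjugate to $X$. So $\Psi$ maps into the level set of $\cH$ through $X^0$ in $O_c$.

\emph{Step 3: the flows.} Let $k_i$ follow \eqref{flow} while the other factors stay fixed, and let $H\in\cH$ be the corresponding function. The $L_i$-invariance of $H_{p,j}$ and Lemma \ref{nf}(c) give $\dot kk^{-1}=\nabla H(X)$. By $B$-invariance,
\[
b^{-1}\dot b+\dot\gamma\gamma^{-1}=\nabla H(\Psi).
\]
Hence $\dot\gamma\gamma^{-1}=P\nabla H(\Psi)$, and $\Psi$ satisfies Hamilton's equation \eqref{ham}. This motion preserves all the functions of $\cH$. As $X^0$ is generic, $\cH$ is in involution. The image of $\Psi$ is swept out by these flows, so it is isotropic and has dimension at most $\ell$.

\emph{Step 4: the fibres of $\Psi$.} Suppose that $(k_i)$ and $(\tilde k_i)$ have the same image. Since $N_-$ acts freely, $\tilde k=bk$ for some $b\in B$. By Lemma \ref{nf}(b), $b\in T$ and $b$ fixes every $e_i$. Put
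\[
\theta_i=(\tilde k^{(i)})^{-1}\,b\,k^{(i)}\in TL_i .
\]
By \eqref{dec}, $\theta_i$ fixes the regular element $S_i$, so $\theta_i\in T$. It also fixes $e_i$ when $i\ge1$. Moreover
\[
\theta_0=1,\qquad \tilde k_i=\theta_ik_i\theta_{i-1}^{-1}.
\]
Since $T$ normalizes $G_i$, the last relation gives $\theta_i\theta_{i-1}^{-1}\in G_i$. Thus every fibre of $\Psi$ lies in an orbit of the diagonalizable group
\[
\Theta=\{(\theta_1,\dots,\theta_m)\in T^m:\ \theta_i\theta_{i-1}^{-1}\in G_i,\ \ \beta_i(\theta_i)=1\}.
\]
Given $\theta_{i-1}$, the element $\theta_i$ varies in a set of dimension $r_i-1$. So $\dim\Theta=\sum(r_i-1)$.

\emph{Step 5: conclusion.} We have
\[
\dim\prod\Lambda_i=\sum(\nu_i+r_i-2)=\ell+\dim\Theta .
\]
By Steps 3 and 4, the image of $\Psi$ has dimension exactly $\ell$, and the general fibre has dimension $\dim\Theta$. The Hamiltonian vector fields span the tangent space at a general point of the image. So $\cH$ has rank $\ell$ along the orbit at some points of $O_c$, and hence at a generic point of $O$. This proves (a).

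We may therefore assume that the level set is smooth of dimension $\ell$ at $X^0$. Then $\Psi$ dominates its component through $X^0$. By Lemma \ref{quot}, this component is birational to $(\prod\cG_i)/K$ for a closed subgroup $K$, and the flows are linear. This proves (b).

A general coset of the identity component $K^\circ$ is birational to an irreducible subset of a $\Theta$-orbit, of dimension $\dim\Theta$. So $K^\circ$ is a rational variety. Being semi-abelian, it is a torus. Hence the quotient by $K$ changes the abelian part only by an isogeny. The toric rank is $\ell-\sum(\nu_i-r_i-1)=\sum r_i$. This proves (c).
\end{proof}

The number $\nu-r-1$ is $0$ for $A_r$ and $C_r$, $r-2$ for $B_r$, and $r-3$ for $D_r$. It is $1,4,5,10,21$ for $G_2,F_4,E_6,E_7,E_8$. The cascades of types $A$ and $C$ stay within those types. We obtain the following dichotomy.

\begin{corollary}
The components of the generic level sets are rational varieties if and only if $\g$ is isomorphic to $sl(n)$ or $sp(2n)$. In these cases all the flows are given by rational functions of exponentials. In every other case the general solution of the commuting flows involves nonconstant abelian functions.
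\end{corollary}

For the generic orbits, summation over the full cascade gives:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccccc}
\g&A_r&B_r&C_r&D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
\ell&\bigl[\frac{(r+1)^2}4\bigr]&\frac{r(r+1)}2&\frac{r(r+1)}2&\bigl[\frac{r^2}2\bigr]&4&14&20&35&64\\
\text{abelian part}&0&\bigl[\frac{(r-1)^2}4\bigr]&0&\bigl[\frac{(r-2)^2}4\bigr]&1&4&5&14&35
\end{array}
\]

\begin{example}[The $G_2$ case, continued]
Here Theorem \ref{th2} gives an extension of an elliptic curve by $(\C^*)^3$. The spectral curve of Example \ref{exG}, with the factor $\lambda$ removed, is quadratic in $s$. Its discriminant is $\Delta(\lambda^2)$, where
\[
\Delta(\mu)=4R_2\,\mu(\mu-A)^2+4R_1\,\mu(\mu-A)+4R_0(\mu-R_2)+R_1^2 .
\]
The curve $y^2=\Delta(\lambda^2)$ is the quotient of $C_1$ by the stabilizer of a nonzero weight. So its Jacobian contains $\Prym(C_1)$ up to isogeny. The element $-1\in W$ acts by $\lambda\mapsto-\lambda$, and the Prym variety lies in the odd part. It is therefore isogenous to the elliptic curve
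\[
y^2=\mu\,\Delta(\mu).
\]
\end{example}

\begin{remark}
An invariant polynomial $p$ of $\g$ generates the flow $k_1\mapsto k_1\exp(t\nabla p(S_0))$, which stays in an orbit of $T$. This is why \eqref{fkt} itself is solved by exponentials in every type. The Prym varieties are seen only by the flows of the rational integrals.
\end{remark}

\begin{remark}
Theorem \ref{th2} concerns the family \eqref{alg}. The FKT lattice has other complete involutive families \cite{EFS}, whose level sets may be different. We have not compared our family with that of \cite{GS} outside type $A$, and we make no claim about orbits which do not come from the cascade.
\end{remark}

\end{document}
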